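# Optimal Weight–Degree Tradeoffs for Decision Lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every decision list is the sign of a linear form, but the coefficients of that form may have to be exponentially large. Allowing higher degree reduces them, and the size of the reduction governs the guarantees of attribute-efficient learning with expanded features. We determine this tradeoff up to constant factors in the exponent. For lists on $n$ variables and every degree $d$, the least weight has logarithm of order $n/d^2+\sqrt{n/d}+\log n$ for $\pm1$ inputs, and of order $n/d^2+n^{1/3}$ for $0/1$ inputs. Matching bounds were known for $d=O((n/\log n)^{1/3})$. We also determine the tradeoff on Hamming balls of every radius $k$, up to factors polynomial in $n$ and outside a transition window $d\asymp\sqrt k$. In particular, the weight $n^{O(\sqrt k)}$ obtained by Podolskii and Proskurin is optimal for $0/1$ polynomials of any degree when $k\le n^{2/3-\varepsilon}$.

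## 1 Introduction

In learning theory, Rivest (1987) introduced decision lists as a model of rules with exceptions. A list inspects a sequence of literals and returns the label attached to the first true one. When a short list is hidden among many irrelevant attributes, one would like the number of prediction mistakes to depend only logarithmically on the number of attributes.

To this end, Klivans and Servedio (2006) run the Winnow algorithm of Littlestone (1988) on all monomials of degree at most $d$. Their analysis requires a representation
$$
f(x)=\operatorname{sign}\Big(\sum_{|S|\le d}a_S\prod_{i\in S}x_i\Big),\qquad a_S\in\mathbb Z .
$$
The degree $d$ controls the running time, and the weight $\sum_S|a_S|$ controls the number of mistakes. The basic question is how small the weight can be at a given degree.

Three lower bounds are known for lists on $n$ variables. Beigel (1994) proved that weight $2^{\Omega(n/d^2)}$ can be necessary. Servedio, Tan and Thaler (2012) proved the bound $2^{\Omega(\sqrt{n/d})}$, which is stronger when $d>n^{1/3}$. For $0/1$ inputs, the discrepancy bound of Buhrman, Vereshchagin and de Wolf (2007) implies that weight $2^{\Omega(n^{1/3})}$ can be necessary at every degree.

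The constructions of Klivans and Servedio (2006) and of Servedio, Tan and Thaler (2012) do not match these exponents up to constants. Podolskii and Proskurin (2022) attained Beigel's bound for $d=O((n/\log n)^{1/3})$. At the end of that range, their weight is $2^{O(n^{1/3}\log^{2/3}n)}$.

Sparse inputs can be much easier. Long and Servedio (2014) studied the weights of halfspaces on inputs with at most $k$ ones. On this domain, Podolskii and Proskurin (2022) showed that Beigel's bound persists up to degree $c\sqrt k$, and that the weight drops to $n^{O(\sqrt k)}$ at degree $C\sqrt k$. These results do not determine the weight after the drop, or whether still larger degrees help.

### 1.1 Summary of main contributions

We answer two questions:

1. What weight do decision lists need at each degree on the Boolean cube?
2. What weight do they need on a Hamming ball?

On the cube, we show that the three lower bounds above are jointly optimal at every degree, up to a factor polynomial in $n$. Bounds that lose logarithmic factors in the exponent can be assembled from earlier constructions, so our contribution here is the exact order. The main tool is a Markov chain that finds the first true literal and whose transition probabilities are polynomials with small coefficients.

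On the ball of radius $k$ with $d\ge280\sqrt k$, the logarithm of the weight has order
$$
\sqrt k\,\log\Big(1+\sqrt{\frac{n}{dk}}\Big)\ \text{ for $\pm1$ inputs},\qquad
\sqrt k\,\log\Big(1+\frac{n^{1/3}}{\sqrt k}\Big)\ \text{ for $0/1$ inputs},
$$
up to an additive $O(\log n)$ in the first case. The lower bound comes from a reduction that converts small weight into small degree. The first of these lower bounds holds even if monomials are replaced by arbitrary Boolean functions of $d$ variables.

**Outline.** Section 2 defines the quantities that we study. Sections 3 and 4 treat the cube and the ball. Section 5 gives consequences for learning and for majority circuits. All deferred proofs are in the supplementary material.

**Notation.** Logarithms have base 2, and $[m]=\{1,\dots,m\}$. The relation $a\lesssim b$ means that $a\le Cb$ for a universal constant $C$, and $a\asymp b$ means that both $a\lesssim b$ and $b\lesssim a$ hold. For a polynomial $P$, the sum of the absolute values of its coefficients is $\|P\|$. Throughout, $n\ge2$ and $k,d\in[n]$.

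## 2 The weight–degree framework

Let $B_k$ be the set of points of $\{0,1\}^n$ with at most $k$ ones, so that $B_n$ is the cube. A literal is $x_i$ (positive) or $1-x_i$ (negative). A decision list $f$ consists of literals $\lambda_1,\dots,\lambda_m$ on distinct variables and signs $\sigma_1,\dots,\sigma_{m+1}\in\{-1,1\}$. Its value is $\sigma_i$ for the least $i$ with $\lambda_i(x)=1$, and $\sigma_{m+1}$ if no literal is true.

The weight depends on which features are available. We consider four dictionaries $\mathcal D$:

- $\mathsf{Mon}$: the monomials $\prod_{i\in S}x_i$;
- $\mathsf{Con}$: the conjunctions, that is, products of literals;
- $\mathsf{Par}$: the parities $\prod_{i\in S}(1-2x_i)$, which are the monomials for $\pm1$ inputs;
- $\mathsf{Jun}$: all functions with values in $\{-1,0,1\}$.

A *combination of degree $d$* is a sum $p=\sum_\phi a_\phi\phi$ of features $\phi\in\mathcal D$ that each depend on at most $d$ variables. Its *weight* is $\sum_\phi|a_\phi|$. It *represents* $f$ on $B_k$ if $f(x)p(x)\ge1$ for all $x\in B_k$.

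Let $W_{\mathcal D}(f,k,d)$ be the least weight of a representation with integer coefficients, and let $A_{\mathcal D}(f,k,d)$ be the least weight with real coefficients. Both are at least 1. Our object is
$$
w_{\mathcal D}(n,k,d)=\log\Big(2\max_f W_{\mathcal D}(f,k,d)\Big)\ \ge 1,
$$
where the maximum is over all decision lists on $n$ variables.

The sampling argument of Bruck and Smolensky (1992) shows that integrality costs little. The proof is in Section A.

**Lemma 1.** *For every dictionary, $A_{\mathcal D}\le W_{\mathcal D}\le3nA_{\mathcal D}^2$.*

A conjunction expands into parities of no larger degree and total weight 1. Therefore
$$
A_{\mathsf{Jun}}\le A_{\mathsf{Par}}\le A_{\mathsf{Con}}\le A_{\mathsf{Mon}}. \tag{1}
$$
To state the results for all dictionaries together, define
$$
\tau=\begin{cases}n^{1/3}&\text{if }\mathcal D=\mathsf{Mon},\\ \sqrt{n/d}&\text{otherwise,}\end{cases}
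\qquad\qquad
\Gamma=\sqrt k\,\log\Big(1+\frac{\tau}{\sqrt k}\Big).
$$
We have $\tau\ge1$ and $\log(1+\tau)\le\Gamma\le2\tau$. Moreover, $\Gamma\ge\tau$ whenever $\tau\le\sqrt k$.

## 3 Decision lists on the cube

Sections 3.1 and 3.2 construct the representations, and Section 3.3 shows that they are optimal. We keep the radius $k$ general where this is useful for Section 4.

### 3.1 A polynomial search for the first true literal

One way to locate the first one in a Boolean vector is to approximate, for each position, the event that it holds the first one. The errors then add up over the positions, and making them small costs logarithmic factors.

We instead follow the minimum-finding algorithm of Dürr and Høyer (1996), which keeps a candidate position and repeatedly jumps to a uniformly random one on its left. We implement each jump with a Chebyshev polynomial in place of a quantum search. The output probabilities are nonnegative and sum to at most one, so errors do not accumulate across positions. The total size of their coefficients can also be tracked through the chain.

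**Lemma 2.** *Let $1\le K\le s$ be integers and put $D=160\sqrt K$. There are polynomials $F_1,\dots,F_s$ in $y_1,\dots,y_s$, of degree at most $D-1$, such that*
$$
\sum_{i=1}^s\|F_i\|\le(54s/K)^{D}
$$
*and the following holds. If $y\in\{0,1\}^s$ has between $1$ and $K$ ones, the first of them at $i_*$, then*
$$
F_i(y)\ge0\ \text{ for all } i,\qquad \sum_iF_i(y)\le1,\qquad F_{i_*}(y)\ge3/4 .
$$

The proof is in Section B.1. When $K=s$, the total size of the coefficients is $2^{O(\sqrt s)}$, although there may be $s^{\Theta(\sqrt s)}$ monomials. Lemma 1 lets us use this bound without clearing denominators.

### 3.2 The block construction

As in Klivans and Servedio (2006), we cut the list into blocks and give the blocks geometrically decreasing coefficients. Each block consists of $s$ groups of $b$ literals. A group is evaluated exactly, which costs degree but little weight. This way of trading degree for weight is familiar from low-weight approximations of AND and OR (Servedio, Tan and Thaler, 2012; Bogdanov and Williamson, 2017; Huang and Viola, 2022). Lemma 2 then selects the first active group in each block.

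**Proposition 1.** *Let $s,b$ be positive integers, let $K=\min(s,3k)$, and suppose that $160\,b\sqrt K\le d$. If $\mathcal D=\mathsf{Mon}$, suppose also that $b=1$. Then*
$$
w_{\mathcal D}(n,k,d)\lesssim\frac n{sb}+\sqrt K\,\log\frac{2s}K+\log n .
$$

The first term pays for ordering the blocks, and the second pays for the search within a block. Balancing them gives the following bound. Both proofs are in Section B.

**Theorem 1.** *For every dictionary, $w_{\mathcal D}(n,n,d)\lesssim n/d^2+\tau+\log n$.*

### 3.3 Lower bounds on the weight

Fix positive integers $t$ and $M$, and put $r=4t^2$. For $a\in[M]^r$, let $z(a)\in\{0,1\}^{[M]\times[r]}$ have a one at $(j,i)$ exactly when $a_i=j$. Every such point has $r$ ones.

The next lemma is a form of the doubling argument of Beigel (1994), which Podolskii and Proskurin (2022) extended to Hamming balls. Section C.1 contains a proof.

**Lemma 3.** *Let $g$ be a polynomial of degree at most $t$ such that $(-1)^{\max_ia_i}\,g(z(a))\ge1$ for all $a\in[M]^r$. Then $\max_a|g(z(a))|\ge2^{M-1}$.*

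To handle degrees larger than $t$, we replace each coordinate $(j,i)$ by a *cell* of $b$ variables. Let $f_{t,M,b}$ be a list that tests the positive literals of these variables in decreasing order of $j$, and attaches the sign $(-1)^j$ to those in cell $(j,i)$.

A feature that depends on few variables is unlikely to notice a randomly chosen variable of a large cell. After averaging within the cells, a representation of small weight is therefore close to a polynomial of degree $t$.

**Proposition 2.** *Suppose that $4t^2\le k$ and $4t^2Mb\le n$. Put $\beta=b$ if $\mathcal D=\mathsf{Mon}$, and $\beta=bt/(6d)$ otherwise. Then*
$$
A_{\mathcal D}(f_{t,M,b},k,d)\ \ge\ \tfrac16\min\big(\beta^t,\,2^M\big).
$$

Optimizing the parameters gives a bound for all radii and all degrees. The proofs are in Sections C.2 and C.3.

**Theorem 2.** *For every dictionary, $w_{\mathcal D}(n,k,d)\gtrsim\Gamma$. If $d\le\sqrt k/2$, then also $w_{\mathcal D}(n,k,d)\ge n/(8d^2)$.*

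For $k=n$, this recovers the three known lower bounds. Combined with Theorem 1, it determines the tradeoff on the cube, as shown in Section D.

**Theorem 3.** *For every $1\le d\le n$,*
$$
w_{\mathsf{Par}}(n,n,d)\asymp w_{\mathsf{Con}}(n,n,d)\asymp\frac n{d^2}+\sqrt{\frac nd}+\log n,
\qquad
w_{\mathsf{Mon}}(n,n,d)\asymp\frac n{d^2}+n^{1/3}.
$$

Up to degree $n^{1/3}$, the encoding of the inputs does not affect the order of the exponent. Beyond that degree, the weight for $0/1$ inputs stays at $2^{\Theta(n^{1/3})}$. The weight for $\pm1$ inputs keeps decreasing, and it is polynomial exactly when $d=\Omega(n/\log^2n)$.

## 4 Decision lists on Hamming balls

On $B_k$, a list can be shortened so that at most $3k$ of its literals are true at any point. Lemma 2 then searches a block of any length with degree $O(\sqrt k)$. Longer blocks increase only the base of the exponential in its coefficient bound, which explains the logarithm in $\Gamma$.

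**Theorem 4.** *The following statements hold for every dictionary.*

*(a) If $d\le\sqrt k/2$, then $w_{\mathcal D}(n,k,d)\asymp n/d^2+\tau$.*

*(b) If $d\ge280\sqrt k$, then $\Gamma\lesssim w_{\mathcal D}(n,k,d)\lesssim\Gamma+\log n$.*

The proof is in Section D. Since $\Gamma\ge\log(1+\tau)$, the term $\log n$ in (b) can always be dropped for $\mathsf{Mon}$. For the other dictionaries it can be dropped when $d\le n^{1-\varepsilon}$, with a constant depending on $\varepsilon$.

Part (a) says that sparsity does not change the order of the exponent below degree $\sqrt k/2$. Part (b) describes what happens after the drop. For $0/1$ inputs and $k\le n^{2/3-\varepsilon}$, the weight is $n^{\Theta(\sqrt k)}$ at every degree $d\ge280\sqrt k$. For $\pm1$ inputs, additional degree continues to help: when $dk\le n$, the weight is $(2n/(dk))^{\Theta(\sqrt k)}$ up to a factor polynomial in $n$.

## 5 Application to learning and majority circuits

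### 5.1 Learning with expanded features

Suppose that a function of $N$ attributes has a polynomial threshold representation of degree $d$ and weight $W$. Winnow on the expanded features then takes time $N^{O(d)}$ per example and makes $O(W^2d\log N)$ mistakes (Klivans and Servedio, 2006). Using parity features, Theorem 1 gives the mistake bound
$$
2^{O(n/d^2+\sqrt{n/d})}\,n^{O(1)}\log N
$$
for lists of length $n$. By Theorem 2 for $\mathsf{Jun}$, no other Boolean features of $d$ attributes improve the exponent in this weight-based guarantee by more than a constant factor.

### 5.2 Comparing two integers

Siu and Bruck (1991) showed that two integers can be compared by a majority vote of polynomially many parities. Our bounds give the cost of limiting the fan-in of those gates. The proof is in Section D.

**Corollary 1.** *Let $S$ be the least number of gates of fan-in at most $d$ whose majority vote, with no ties, decides whether $u\ge v$ for two $n$-bit integers. The gates may be either arbitrary Boolean functions or only parities and their negations. In both cases,*
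$$
\frac n{d^2}+\sqrt{\frac nd}\ \lesssim\ \log(2S)\ \lesssim\ \frac n{d^2}+\sqrt{\frac nd}+\log n .
$$

## 6 Discussion

We have determined the weight that decision lists need at every degree on the cube, up to constants in the exponent. The upper bounds come from a search procedure whose coefficients are controlled round by round. The lower bounds come from reducing weight to degree. The same two arguments give the tradeoff on Hamming balls.

Two questions about the ball are not resolved here. First, we locate the drop in weight only within the window $\sqrt k/2<d<280\sqrt k$. Second, for dictionaries other than $\mathsf{Mon}$, the bounds in Theorem 4(b) differ in order when $\Gamma=o(\log n)$. The weight is already polynomial in that range, but it may be much smaller than our bound.

---

# Supplementary material

## A From real to integer coefficients

**Proof of Lemma 1.** The first inequality is immediate. For the second, let $p=\sum_\phi a_\phi\phi$ represent $f$ with weight $A\ge1$. Draw $N=\lceil2nA^2\rceil$ features independently, choosing $\phi$ with probability $|a_\phi|/A$. Let $q$ be the sum of the corresponding terms $\operatorname{sign}(a_\phi)\phi$.

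For a fixed $x\in B_k$, the quantity $f(x)q(x)$ is a sum of $N$ independent variables in $[-1,1]$, each with mean at least $1/A$. By Hoeffding's inequality, it is nonpositive with probability at most $\exp(-N/(2A^2))\le e^{-n}$. There are at most $2^n$ points, so some outcome has $fq>0$ on $B_k$. Since $q$ takes integer values, $fq\ge1$ there. The weight of $q$ is at most $N\le3nA^2$. ∎

## B Upper bounds on the weight

### B.1 The search polynomials

**Proof of Lemma 2.** Let $U_j$ be the Chebyshev polynomial of the second kind, so that $U_{t-1}(\cos\theta)=\sin(t\theta)/\sin\theta$. For an integer $t\ge2$, define
$$
\psi_t(u)=1-t^{-2}\,U_{t-1}\big(\sqrt{1-u}\big)^2 .
$$
Since $U_{t-1}^2$ is even, $\psi_t$ is a polynomial of degree $t-1$. Substituting $u=\sin^2\theta$ gives
$$
\psi_t(0)=0,\qquad 0\le\psi_t(u)\le1,\qquad \psi_t(u)\ge1-\frac1{t^2u}\qquad(0<u\le1). \tag{2}
$$
The recurrence $U_{j+1}(v)=2vU_j(v)-U_{j-1}(v)$ gives $\|U_j\|\le3^j$. Hence $\|\psi_t\|\le1+9^{t-1}2^{t-1}\le18^t$.

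*One round.* The chain has states $c\in[s+1]$ and starts at $s+1$. Put
$$
m(c)=\sum_{i<c}y_i,\qquad u_c=m(c)/K .
$$
In a round with parameter $t$, the chain moves from $c$ to $i<c$ with probability
$$
\frac{y_i}K\cdot\frac{\psi_t(u_c)}{u_c},
$$
and stays at $c$ with probability $1-\psi_t(u_c)$. Here $\psi_t(u)/u$ is a polynomial, because $\psi_t(0)=0$. If $y$ is Boolean with at most $K$ ones, then (2) shows that these are valid transition probabilities. Conditionally on a move, the new value of $m$ is uniform on $\{0,\dots,m(c)-1\}$.

Each transition probability is a polynomial in $y$ of degree at most $t-1$. Put $\rho=s/K\ge1$, so that $\|u_c\|\le\rho$. The norms of the entries in any row of the transition matrix sum to at most
$$
\rho\,\|\psi_t\|\,\rho^{t-2}+1+\|\psi_t\|\,\rho^{t-1}\le(54\rho)^t. \tag{3}
$$

*The schedule.* Let $J\ge1$ be the least integer with $4^J>K$, so that $2^J\le2\sqrt K$. For $j=1,\dots,J$, stage $j$ consists of $4(J-j+4)$ rounds with parameter $t=2^{j+1}$. The parameters of all the rounds sum to
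$$
\sum_{j=1}^J2^{j+3}(J-j+4)\le2^{J+3}\sum_{i\ge0}\frac{i+4}{2^i}=80\cdot2^J\le D .
$$
Let $F_i$ be the entry $(s+1,i)$ of the product of the transition matrices. Its degree is at most $D-1$. The norm $\|\cdot\|$ is submultiplicative, so (3) gives $\sum_i\|F_i\|\le(54\rho)^D$. On the inputs in the statement, the $F_i(y)$ are probabilities of disjoint events.

*The success probability.* The value of $m$ never increases, and initially $m\le K$. Suppose that $m\le K/4^{j-1}$ at the start of stage $j$. As long as $m>K/4^j$, (2) shows that each round makes a move with probability at least $3/4$. A move reduces $m$ to at most half its value with probability at least $1/2$. Each round therefore produces such a halving with probability at least $3/8$, and two halvings give $m\le K/4^j$.

Splitting the stage into two halves, we see that it fails to reach $m\le K/4^j$ with probability at most
$$
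2\,(5/8)^{2(J-j+4)}\le2^{-(J-j)}/8 .
$$
These bounds sum to at most $1/4$. With probability at least $3/4$, the chain thus ends with $m\le K/4^J<1$, that is, with $m=0$. Since $y\ne0$, it has moved at least once, so its final state $c$ satisfies $y_c=1$. Hence $c=i_*$. ∎

### B.2 The block construction

**Proof of Proposition 1.** Suppose that the list has more than $k$ negative literals. At every point of $B_k$, one of the first $k+1$ negative literals is true, so we may delete everything after the last of these. In all cases, we may therefore assume that at most $2k+1\le3k$ literals are true at any point of $B_k$.

Cut the list into $L=\lceil n/(sb)\rceil$ consecutive blocks, each made of $s$ consecutive groups of at most $b$ literals. Empty groups are allowed. Fix a block with groups $I_1,\dots,I_s$, and define
$$
y_i=1-\prod_{l\in I_i}(1-\lambda_l),\qquad
o_i=\sum_{l\in I_i}\sigma_l\lambda_l\prod_{l'\in I_i,\ l'<l}(1-\lambda_{l'}).
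$$
Then $y_i$ indicates that group $i$ contains a true literal. The value $o_i$ is the sign of the first such literal, and is zero if there is none. At most $K$ of the $y_i$ equal one. Put
$$
Q=\sum_{i=1}^sF_i(y)\,o_i .
$$
If the block has no true literal, then $Q=0$. Otherwise, let $\sigma$ be the sign of its first true literal. Lemma 2 gives $\frac12\le\sigma Q\le1$.

Over $\mathsf{Con}$, the functions $y_i$ and $o_i$ have degree at most $b$, and their weights are at most $2$ and $b$. A product of conjunctions is a conjunction or zero, so degrees are subadditive and weights are submultiplicative. Thus $Q$ has degree at most $Db\le d$ and weight at most
$$
b\,(108s/K)^D .
$$
If $b=1$, then $y_i$ and $o_i$ have weight at most 2 over $\mathsf{Mon}$. Since $\deg F_i+1\le D$, the same bound holds for that dictionary.

Let $Q_1,\dots,Q_L$ be the block polynomials, and set
$$
p=\sum_{j=1}^L4^{L-j+1}Q_j+\sigma_{m+1}.
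$$
If no literal is true, then $fp=1$. If the first true literal lies in block $j$, then
$$
fp\ \ge\ \frac{4^{L-j+1}}2-\sum_{e=0}^{L-j}4^e=\frac{4^{L-j+1}}6+\frac13\ \ge\ 1 .
$$
Hence $p$ represents $f$ with weight at most $4^{L+1}b\,(108s/K)^D$. Since $b\le d\le n$, the result follows from (1) and Lemma 1. ∎

### B.3 Choice of parameters on the cube

**Proof of Theorem 1.** Suppose that $d<160$. The linear form $\sum_{i\le m}2^{m-i+1}\sigma_i\lambda_i+\sigma_{m+1}$ represents $f$, and its weight over $\mathsf{Mon}$ is at most $2^{n+2}$. By (1) and Lemma 1, $w_{\mathcal D}\lesssim n\lesssim n/d^2$.

Now suppose that $d\ge160$. Apply Proposition 1 with $k=n$ and
$$
s=\big\lfloor\min(d/160,\ \tau)^2\big\rfloor .
$$
Then $1\le s\le n$, so $K=s$ and $\sqrt K\log(2s/K)\le\tau$.

For $\mathsf{Mon}$, take $b=1$. This gives
$$
\frac n{sb}\lesssim\frac n{d^2}+\frac n{\tau^2}=\frac n{d^2}+\tau .
$$
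For the other dictionaries, take $b=\lfloor d/(160\sqrt s)\rfloor\ge1$. This gives
$$
\frac n{sb}\lesssim\frac n{d\sqrt s}\lesssim\frac n{d^2}+\frac n{d\tau}=\frac n{d^2}+\tau .\qquad∎
$$

## C Lower bounds on the weight

### C.1 The doubling argument

We use Markov's inequality (see Cheney, 1966): a real polynomial $h$ of degree at most $t$ satisfies $\max_{[0,1]}|h'|\le2t^2\max_{[0,1]}|h|$.

**Proof of Lemma 3.** Suppose that $\max_ia_i=j<M$, and put $G=|g(z(a))|$. For $I\subseteq[r]$, let $a^I$ be obtained from $a$ by changing the coordinates in $I$ to $j+1$. Put $g_I=(-1)^jg(z(a^I))$. Then $g_\varnothing=G$, and $g_I\le-1$ for every nonempty $I$. Define
$$
h(u)=\sum_{I\subseteq[r]}u^{|I|}(1-u)^{r-|I|}g_I .
$$
This is the expectation of $g_I$ when each coordinate is changed independently with probability $u$. Every monomial of $g$ depends on at most $t$ coordinates of $a$, so $\deg h\le t$. Moreover,
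$$
h'(0)=\sum_{i=1}^r\big(g_{\{i\}}-G\big)<-rG=-4t^2G .
$$
If $|g_I|\le2G$ for all $I$, then $|h|\le2G$ on $[0,1]$, and Markov's inequality gives $|h'(0)|\le4t^2G$. This is a contradiction.

Hence some nonempty $I$ has $|g_I|>2G$, and $a^I$ has maximum $j+1$. Starting from $a=(1,\dots,1)$ and applying this step $M-1$ times proves the lemma. ∎

### C.2 Reduction from weight to degree

**Proof of Proposition 2.** Let $p=\sum_\phi a_\phi\phi$ represent $f_{t,M,b}$ on $B_k$ with degree $d$ and weight $A$. We may assume that $A<\beta^t/2$. In particular, $\beta>1$.

For each cell $c\in[M]\times[r]$, choose a variable $v_c$ of that cell uniformly and independently. Given $z\in\{0,1\}^{[M]\times[r]}$, let $X(z)\in\{0,1\}^n$ have ones exactly at the variables $v_c$ with $z_c=1$. For any function $\phi$, write
$$
\bar\phi(z)=\mathbb E\,\phi(X(z))=\sum_T\gamma_T(\phi)\prod_{c\in T}z_c
$$
for the multilinear expansion of its average.

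The point $X(z(a))$ has $r\le k$ ones, and the list takes the value $(-1)^{\max_ia_i}$ there. Therefore
$$
1\le(-1)^{\max_ia_i}\,\bar p(z(a))\le A. \tag{4}
$$
We claim that every feature $\phi$ of $p$ satisfies
$$
\sum_{|T|>t}|\gamma_T(\phi)|\le\beta^{-t}. \tag{5}
$$

*The dictionary $\mathsf{Mon}$.* Let $\phi=\prod_{i\in S}x_i$. If the variables of $S$ lie in distinct cells, then $\bar\phi$ is a single monomial of degree $|S|$ with coefficient $b^{-|S|}$. Otherwise $\bar\phi=0$. This proves (5).

*The other dictionaries.* Here $|\phi|\le1$, and $\phi$ depends only on a set $S$ of at most $d$ variables. By inclusion–exclusion,
$$
\gamma_T(\phi)=\mathbb E\sum_{V\subseteq T}(-1)^{|T\setminus V|}\,\phi\big(X(\mathbf 1_V)\big).
$$
The inner sum vanishes unless $v_c\in S$ for every $c\in T$, and its absolute value is at most $2^{|T|}$. Let $\alpha_c$ be twice the fraction of the variables of cell $c$ that lie in $S$. Then
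$$
|\gamma_T(\phi)|\le\prod_{c\in T}\alpha_c,\qquad \sum_c\alpha_c\le\frac{2d}b .
$$
Put $\theta=2d/(bt)=1/(3\beta)<1$. We obtain
$$
\sum_{|T|>t}|\gamma_T(\phi)|\le\theta^t\prod_c\Big(1+\frac{\alpha_c}\theta\Big)\le(e\theta)^t\le\beta^{-t},
$$
which proves (5).

Let $g$ be twice the part of $\bar p$ of degree at most $t$. By (5), the discarded part has absolute value at most $A\beta^{-t}<1/2$ at every Boolean point. By (4), $g$ satisfies the hypothesis of Lemma 3, and $|g(z(a))|\le2A+1\le3A$. Hence $3A\ge2^{M-1}$. ∎

### C.3 Choice of parameters

**Proof of Theorem 2.** Write $w=w_{\mathcal D}(n,k,d)$.

*The second bound.* Suppose that $d\le\sqrt k/2$. Take $t=d$, $b=1$ and $M=\lfloor n/(4d^2)\rfloor\ge1$. A representation of $f_{t,M,1}$ of degree $d$ agrees on the cube with a polynomial of degree at most $t$. After the unused variables are set to zero, Lemma 3 shows that it takes a value of size at least $2^{M-1}$. Its weight is at least this large, so $w\ge M\ge n/(8d^2)$.

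*The first bound.* Let
$$
t=\big\lfloor\min\big(\sqrt k/2,\ \tau/2304\big)\big\rfloor .
$$

Suppose first that $t=0$. If $\tau<2304$, then $\Gamma$ is bounded and $w\ge1$ suffices. Otherwise $k\le3$, and $\Gamma\le2\log(1+\tau)$. Consider the list that equals $1$ at the origin and $-1$ elsewhere. Comparing the origin with the unit vectors shows that every variable occurs in some feature, so the integer weight is at least $n/d$. Over $\mathsf{Mon}$, every linear coefficient is nonzero, so the integer weight is at least $n$. In both cases $w\ge1+2\log\tau\ge\log(1+\tau)$, as required.

Suppose now that $t\ge1$, and put $\rho=\tau/t\ge2304$. We have
$$
t\log\rho\gtrsim\Gamma. \tag{6}
$$
Indeed, if $\sqrt k/2\le\tau/2304$, then $t\ge\sqrt k/4$ and $\rho\ge2\tau/\sqrt k\ge1+\tau/\sqrt k$. Otherwise $t\ge\tau/4608$, and $\Gamma\le2\tau$.

If $\mathcal D\ne\mathsf{Mon}$ and $d\le t$, the second bound gives
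$$
w\ge\frac n{8d^2}=\frac{\tau^2}{8d}\ge\tau\ge\frac\Gamma2 .
$$

In the remaining cases we apply Proposition 2 with $M=\lfloor\tau\rfloor$, so that $2^M\ge2^{t\rho-1}\ge\rho^t/2$. We choose $b$ as follows.

- If $\mathcal D=\mathsf{Mon}$, take $b=\lfloor\rho^2/4\rfloor$. Then $4t^2Mb\le\tau^3=n$ and $\beta=b\ge\sqrt\rho$.
- If $\mathcal D\ne\mathsf{Mon}$ and $d>t$, take $b=\lfloor d\rho/(4t)\rfloor\ge d\rho/(8t)$. Then $4t^2Mb\le d\tau^2=n$ and $\beta\ge\rho/48\ge\sqrt\rho$.

In both cases the weight is at least $\rho^{t/2}/12$. Since $t\log\rho\ge11$, we get
$$
w\ge\frac t2\log\rho-3\ge\frac t5\log\rho .
$$
The result follows from (6). ∎

## D Matching the bounds

**Proof of Theorem 3.** The upper bounds follow from Theorem 1, because $\log n\lesssim n^{1/3}$.

For the lower bounds, apply Theorem 2 with $k=n$. Since $\tau\le\sqrt n$, it gives $w_{\mathcal D}\gtrsim\tau$. It also gives $w_{\mathcal D}\gtrsim n/d^2$ when $d\le\sqrt n/2$. For larger $d$, this last bound follows from $w_{\mathcal D}\ge1$.

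It remains to show that $w_{\mathcal D}\ge\log n$ for $\mathsf{Par}$ and $\mathsf{Con}$.

Fewer than $n$ parities all take the value $1$ at some common nonzero point, by linear algebra over $\mathbb F_2$. Hence the list that separates the origin from all other points needs at least $n$ parities.

The list with literals $x_1,\dots,x_n$ and alternating signs changes its value $n$ times along the chain $0^j1^{n-j}$, $0\le j\le n$. A conjunction changes its value at most twice along this chain. Hence this list needs at least $n/2$ conjunctions. ∎

**Proof of Theorem 4.** A representation on the cube is also a representation on $B_k$, so Theorem 1 bounds $w_{\mathcal D}(n,k,d)$ for every $k$.

*(a)* Here $d\le\sqrt n$, so $\tau\ge n^{1/4}\gtrsim\log n$, and Theorem 1 gives the upper bound. Theorem 2 gives $w_{\mathcal D}\gtrsim n/d^2+\Gamma$. If $d\le n^{1/3}$, then $\tau\le n/d^2$. Otherwise $\tau\le n^{1/3}<d\le\sqrt k$, so $\tau\le\Gamma$. This proves the lower bound.

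*(b)* The lower bound is Theorem 2. For the upper bound, suppose first that $\tau\le\sqrt k$. Then $d\ge\tau$, which implies $n/d^2\le\tau$ for every dictionary. Since $\tau\le\Gamma$, Theorem 1 suffices.

Now suppose that $\rho=\tau/\sqrt k>1$. Apply Proposition 1 with $s=3k\lceil\rho^3\rceil$, so that $K=3k$ and
$$
\sqrt K\log(2s/K)\lesssim\sqrt k\log(1+\rho)=\Gamma .
$$
Note that $160\sqrt{3k}\le d$. For $\mathsf{Mon}$, take $b=1$, which gives
$$
\frac n{sb}\le\frac{\tau^3}{k\rho^3}=\sqrt k .
$$
For the other dictionaries, take $b=\lfloor d/(160\sqrt{3k})\rfloor\gtrsim d/\sqrt k$, which gives
$$
\frac n{sb}\lesssim\frac{d\tau^2}{k\rho^2}\cdot\frac{\sqrt k}d=\sqrt k .
$$
Since $\sqrt k\le\Gamma$, the upper bound follows. ∎

**Proof of Corollary 1.** A majority vote of $S$ gates with no ties gives an integer representation of weight at most $S$. Conversely, an integer representation over $\mathsf{Par}$ is such a vote of parities and their negations. Index the bits of $u$ and $v$ from the most significant one.

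*Lower bound.* The lists $f_{t,M,b}$ contain only positive literals. Assign the $l$th variable of such a list to $u_l$ if $\sigma_l=1$, and to $v_l$ if $\sigma_l=-1$. Set all other bits to zero. The comparison then agrees with the list whenever some literal is true, and Sections C.1 and C.2 use only such inputs. The parameter choices of Section C.3 with $k=n$ therefore give $\log(2S)\gtrsim\sqrt{n/d}$ and $\log(2S)\gtrsim n/d^2$. In the cases $t=0$ and $d>\sqrt n/2$, respectively, the bound in question is a constant and holds trivially.

*Upper bound.* For $d<320$, apply Lemma 1 to the linear form $2(u-v)+1$. For $d\ge320$, let $e_l$ be the indicator of $u_l=v_l$. In Section B.2, cut the $n$ bit positions into blocks and groups, take $K=s$ and default sign $1$, and use
$$
y_i=1-\prod_{l\in I_i}e_l,\qquad o_i=\sum_{l\in I_i}(u_l-v_l)\prod_{l'\in I_i,\ l'<l}e_{l'} .
$$
Both $e_l$ and $u_l-v_l$ have weight 1 over $\mathsf{Par}$. Thus $y_i$ and $o_i$ again have weights at most $2$ and $b$, and their degrees are at most $2b$. The choices in Section B.3, with $\lfloor d/2\rfloor$ in place of $d$, and Lemma 1 on $2n$ variables complete the proof. ∎
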